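\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Uniqueness of the Canonical Variable\\ for Perturbations in Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The scalar perturbations of single-field inflation are usually quantized by imposing canonical commutation relations on the Mukhanov-Sasaki variable. This article determines to what extent that choice is forced. On a fixed background it is not: contrary to a uniqueness theorem of Eltzner, the canonical fields of finite differential order form a one-parameter family of Klein-Gordon fields. The ambiguity disappears if the definition of the field at a given time involves only the background near that time. Under this assumption we classify the homogeneous, isotropic linear fields which commute at spacelike separation. No ansatz is made for their dependence on the wave number, and spatial curvature and a varying sound speed are allowed. In a flat universe exactly two of these fields are canonical, up to sign: the Mukhanov-Sasaki variable and a spatially non-local rescaling of the Bardeen potential. In an open or closed universe only the second one exists.
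\end{abstract}

\section{Introduction}

Inflation explains the anisotropies of the cosmic microwave background by quantum fluctuations of the metric and of a scalar field. At linear order the scalar fluctuations are described by the Bardeen potential $\Psi$ and the gauge invariant field perturbation $\chi$. The constraints leave one degree of freedom, and in a spatially flat universe one quantizes the Mukhanov-Sasaki variable $u=z\Psi+a\chi$ as a Klein-Gordon field \cite{MFB}.

Eltzner \cite{Elt} asked for a structural reason for this choice. He considered fields $X=Az\Psi+Ba\chi$ with coefficients depending on time only, and required that $X'$ be conjugate to $X$ and that $X$ obey a second order equation. His Theorem 4.1 states that $u$ and one exceptional combination are the only solutions. He also showed that $\Psi$ and $\chi$ fail to commute at spacelike separation. Hack \cite{Hac} explained this by their non-local relation to the observables of the covariantly quantized theory, see also \cite{FHK}.

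Several works concern the freedom in the choice of variable. For compact spatial sections, mode-dependent changes of the canonical field which have an expansion at large wave number and respect the Klein-Gordon form lead to equivalent Fock representations \cite{FMOV}, \cite{CFMM}. These results single out a representation but not a variable. A second canonical field, proportional to $\sqrt{-\triangle-3K}\,\Psi$, is known from open inflation \cite{GMST} and from the duality of \cite{BGV}. For power-law inflation there is a whole ladder of canonical fields \cite{PR}. For spatial curvature $K\neq0$, Letey et al.\ \cite{LSA} constructed a one-parameter family of combinations of $\Psi$ and $\Psi'$ which obey a wave equation. Their coefficients solve an auxiliary differential equation, and they remark without proof that it has no closed-form solution unless $K=0$.

We show that the uniqueness theorem of \cite{Elt} does not hold as stated, and we prove one which needs no ansatz. The missing requirement is a weak form of local covariance \cite{BFV}, \cite{HW}: the rule which defines the field at a given time should not refer to the background at other times. Together with spacelike commutativity it reduces an arbitrary dependence on the wave number to an explicit list, which contains only the two canonical fields mentioned above. It follows that a curved universe has no locally defined counterpart of $u$ at any differential order. The classification resembles Epstein's description of the Borchers class of a free field \cite{Eps}, but locality relative to a given field is not assumed. The idea of constraining a locally covariant construction by its response to compactly supported changes of the background is taken from the relative Cauchy evolution of \cite{BFV}, see also \cite{Few}.

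Section \ref{sec:model} describes the model. Section \ref{sec:symp} determines all canonical fields of finite differential order on a fixed background and gives a counterexample to the theorem of \cite{Elt}. Section \ref{sec:deform} studies the response of the modes to deformations of the background. The main results, theorems \ref{thm:causal} and \ref{thm:unique}, are proved in section \ref{sec:pref}.

\section{Linear Scalar Perturbations}\label{sec:model}

In longitudinal gauge the perturbed Robertson-Walker metric is
\begin{align*}
ds^2=a^2(\eta)\big((1+2\Psi)\,d\eta^2-(1-2\Psi)\,\gamma_{ij}dx^idx^j\big),
\end{align*}
where $\gamma_{ij}$ is the metric of the simply connected space of curvature $K\in\{0,\pm1\}$, with Laplacian $\triangle$. The scalar field is $\phi_0+\chi$ with $\phi_0'>0$. A prime denotes $\partial_\eta$, and we put
\begin{align}
\cH=\frac{a'}{a},\qquad w=\cH^2-\cH'+K. \label{w}
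\end{align}
The matter Lagrangian may depend on $\phi$ and $(\partial\phi)^2$, so that the perturbations have a sound speed $c$. The model of \cite{Elt} is the case $K=0$, $c=1$, for which we also write $z=a\phi_0'/\cH$ and $\eps=w/\cH^2$.

Throughout, $K$, an open time interval $I$ and a smooth function $c:I\to(0,1]$ are fixed.

\begin{Def}
A \emph{background} is a smooth function $a>0$ on $I$ with $w>0$. If $K=0$ we also require $\cH>0$.
\end{Def}

Every background solves the field equations for a suitable Lagrangian. For $c=1$ the field and its potential are obtained from $4\pi G\phi_0'^2=w$ and $8\pi Ga^2V(\phi_0)=2\cH^2+\cH'+2K$. To obtain another $c$ one adds a term quadratic in the deviation of $(\partial\phi)^2$ from its background value at the given $\phi$. This does not alter the background.

We decompose the perturbations into real harmonics with $-\triangle=k^2-K$. The wave number ranges over
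\begin{align*}
\Sigma=(0,\infty)\quad (K\le0),\qquad\qquad \Sigma=\{3,4,5,\dots\}\quad(K=1).
\end{align*}
As usual, the homogeneous mode and the pure gauge modes $k=2$ of the sphere are omitted. The operator $-\triangle-3K$ has the eigenvalue
\begin{align*}
s=k^2-4K,
\end{align*}
which is positive on $\Sigma$. Mode labels on fields will be suppressed. In the variables
\begin{align*}
q=\frac{a\Psi}{\sqrt{4\pi G}},\qquad p=\frac{a\chi}{\sqrt{4\pi G}\,\phi_0'}
\end{align*}
the linearized Einstein equations, equations (17) and (18) of \cite{GM}, read
\begin{align}
\begin{pmatrix}q\\p\end{pmatrix}'=L\begin{pmatrix}q\\p\end{pmatrix},\qquad
L=\begin{pmatrix}0&w\\1-c^2s/w&0\end{pmatrix}. \label{eom}
\end{align}
We denote by $T_a(\eta_2,\eta_1;s)$ the matrix which propagates solutions from $\eta_1$ to $\eta_2$. It has determinant one and is an entire function of $s$.

\section{Symplectic Form and Canonical Fields}\label{sec:symp}

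The quadratic action, equation (24) of \cite{GM} with $\widehat O=\triangle+3K$, gives each mode the equal-time bracket
\begin{align}
\{q,p\}=\frac1s . \label{bracket}
\end{align}
For $K=0$ and $c=1$ this says $\{z\Psi,a\chi\}=\eps\cH/k^2$, which is the Dirac bracket found in \cite{Elt}. Commutators of linear quantum fields are $i$ times their brackets, so nothing below depends on a state.

\begin{Def}\label{def:field}
A \emph{field} is an expression
\begin{align*}
X=\alpha(\eta,k)\,q+\beta(\eta,k)\,p
\end{align*}
with real coefficients which are smooth in $\eta$ and continuous in $k\in\Sigma$, and which on each compact time interval obey a bound $|\alpha|+|\beta|\le Ck^d$ for $k\ge1$. A \emph{polynomial symbol} is a polynomial in $s$ whose coefficients are smooth real functions of $\eta$. The field $X$ is called
\begin{itemize}
\item \emph{differential} if $\alpha$ and $\beta$ are polynomial symbols,
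\item \emph{canonical} if $\{X,X'\}=1$ for all $\eta$ and $k$,
\item \emph{causal} if, for all $\eta_1<\eta_2$, the function $E_X(\eta_2,\eta_1;k)=\{X(\eta_2),X(\eta_1)\}$ agrees on $\Sigma$ with the multiplier of an isometry invariant distribution kernel supported at comoving distances $\le\eta_2-\eta_1$.
\end{itemize}
\end{Def}

By \eqref{eom} this form includes all time derivatives of $\Psi$ and $\chi$. Nothing is required as $k\to0$, so inverse and fractional powers of the Laplacian are included as well. The differential fields are the linear combinations of finitely many terms $\partial_\eta^i\triangle^j\Psi$ and $\partial_\eta^i\triangle^j\chi$. Causality is commutativity at spacelike separation, on the sphere up to the omitted harmonics.

With the row vector $\ell=(\alpha,\beta)$ and $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, equation \eqref{bracket} gives
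\begin{align}
E_X(\eta_2,\eta_1;k)=\tr\big(T_a(\eta_2,\eta_1;s)\,N\big),\qquad
N=\frac1s\,\Omega\,\ell(\eta_1,k)^{\mathsf T}\ell(\eta_2,k). \label{EX}
\end{align}

The degree of a polynomial symbol is the highest power of $s$ whose coefficient does not vanish identically, with $\deg0=-\infty$. The following lemma extends to all orders an observation on mode-independent transformations in section III of \cite{CFMM}.

\begin{Lemma}\label{lem:wronski}
Every field satisfies $s\{X,X'\}=W(\alpha,\beta)$, where
\begin{align*}
W(\alpha,\beta)=w\alpha^2+\frac{c^2s}{w}\beta^2-\beta^2+\alpha\beta'-\alpha'\beta .
\end{align*}
For polynomial symbols, $\deg W=\max(2\deg\alpha,\,2\deg\beta+1)$.
\end{Lemma}
\begin{proof}
The formula follows from $X'=\big(\alpha'+(1-c^2s/w)\beta\big)q+(\beta'+w\alpha)p$. The first term of $W$ has even degree and the second has odd degree, so their leading coefficients cannot cancel. The other terms have degree smaller than the stated maximum.
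\end{proof}

In particular the field
\begin{align}
v=\sqrt{s/w}\;q \label{v}
\end{align}
is canonical. It is the rescaled Bardeen potential of \cite{GMST}, \cite{BGV}, and it is not differential. Eliminating $p$ from \eqref{eom} gives
\begin{align}
v''+\Big(c^2s-w-\sqrt w\,\big(w^{-1/2}\big)''\Big)v=0. \label{veq}
\end{align}

\begin{Theorem}\label{thm:fixed}
On any background and any time interval, the canonical differential fields are exactly the fields $\pm u_g$, where
\begin{align}
u_g=\frac{\sqrt w}{c}\,(p+gq),\qquad g'=wg^2-1 . \label{ug}
\end{align}
Each of them obeys a Klein-Gordon equation,
\begin{align}
u_g''+\Big(c^2s-\frac{Z''}{Z}\Big)u_g=0,\qquad Z=\frac{\sqrt w}{c}\exp\int wg\,d\eta. \label{ugeq}
\end{align}
\end{Theorem}
\begin{proof}
If $W=s$, then $\alpha$ and $\beta$ are independent of $s$ by lemma \ref{lem:wronski}. The coefficient of $s$ gives $\beta=\pm\sqrt w/c$. For this $\beta$ and $\alpha=g\beta$ one finds
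\begin{align}
W=s+\frac{w}{c^2}\,(wg^2-1-g'), \label{Wg}
\end{align}
which proves the first claim. For $\xi=p+gq$, equations \eqref{eom} and \eqref{ug} give
\begin{align}
\xi'-wg\,\xi=-\frac{c^2s}{w}\,q,\qquad q'+wg\,q=w\xi. \label{xi}
\end{align}
Put $\theta=\exp\int wg\,d\eta$ and $\zeta=\xi/\theta$, so that $u_g=Z\zeta$. Then \eqref{xi} becomes $Z^2\zeta'=-s\theta q$ and $(\theta q)'=c^2Z^2\zeta$. Hence $(Z^2\zeta')'=-c^2sZ^2\zeta$, which is \eqref{ugeq}.
\end{proof}

The fields $v$ and $u_g$ are causal. Indeed, as a function of $\eta_2$ their commutator function solves \eqref{veq} or \eqref{ugeq} with initial data $(0,-1)$ at $\eta_1$. It is therefore the multiplier of the propagator of a wave equation with speed $c\le1$.

With $g=1/\mathcal G$, the Riccati equation in \eqref{ug} is equation (48) of \cite{LSA}, where this family was constructed for curved universes. Theorem \ref{thm:fixed} adds that higher derivatives give nothing more. For $g=1/\cH$ one has $wg^2-1-g'=K/\cH^2$. Thus $1/\cH$ is a solution precisely in the flat case, where it gives the Mukhanov-Sasaki variable
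\begin{align}
u=\frac{\sqrt w}{c}\Big(p+\frac{q}{\cH}\Big). \label{u}
\end{align}

The family does not reduce to $u$ in the flat case. For $K=0$ and $c=1$ we have $u_g=Az\Psi+a\chi$ with $A=g\cH$, and the Riccati equation becomes
\begin{align}
A'=(A-1)(\eps A+1)\cH. \label{Aeq}
\end{align}
This equation also appears in the proof of Theorem 4.1 of \cite{Elt}. All but two of its solutions are discarded there because of a term proportional to $z\Psi$ in the equation of motion. By \eqref{ugeq} this term is absent. It arises from incorrect coefficients in the formulas for $A''$ and $(z\Psi)''$ used in that proof.

For an explicit counterexample take power-law inflation, $a=(-\eta)^{-n}$ with $\eta<0$ and $n=1/(1-\eps)>1$. Both alternatives in the theorem of \cite{Elt} then give $A=1$. However,
\begin{align*}
A=\frac{1-Ca^{1+\eps}}{1+\eps Ca^{1+\eps}}\quad(C\ge0)\qquad\text{and}\qquad A=-\frac1\eps
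\end{align*}
solve \eqref{Aeq} for all $\eta<0$. The last solution gives the canonical field
\begin{align*}
X=a\chi-\frac z\eps\Psi,\qquad X''-\triangle X-\frac{(n-1)(n-2)}{\eta^2}X=0,
\end{align*}
which is one step of the ladder in \cite{PR}. Since $\eps$ can be arbitrarily small, a slow-roll assumption does not restore uniqueness.

\section{Deformations of the Background}\label{sec:deform}

The coefficients of $u$ and $v$ at a time $\eta$ can be read off from the background near $\eta$. A general solution of the Riccati equation depends on the history since some initial time. The next definition makes this distinction precise.

\begin{Def}\label{def:local}
A non-empty set $\cB$ of backgrounds is \emph{admissible} if for every $a\in\cB$ and every real $h\in C_c^\infty(I)$ one has $ae^{th}\in\cB$ for all sufficiently small $|t|$. A \emph{local prescription} on $\cB$ assigns a field to every $a\in\cB$ in such a way that, whenever two backgrounds agree on an open interval, the coefficients $\alpha,\beta$ of their fields agree on that interval. It is called differential, canonical or causal if all of its fields are.
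\end{Def}

An admissible set can be an arbitrarily small neighborhood of one slow-roll model. The coefficients may depend on $\eta$ and on the germ of $a$ in any manner, hence also on $\phi_0'$, $V(\phi_0)$ and their derivatives. No continuity in $a$ is assumed. The additive constant in $\phi_0$ is regarded as a convention and does not enter. As in \cite{Elt} the potential is left unspecified, and it varies within $\cB$.

Fix an admissible set $\cB$, a background $a\in\cB$ and times $\eta_1<\eta_2$ in $I$, and put $J=(\eta_1,\eta_2)$. Let $\cB_J$ consist of those $b\in\cB$ which agree with $a$ outside a compact subset of $J$, and abbreviate $T_b(s)=T_b(\eta_2,\eta_1;s)$. For a local prescription the matrix $N$ in \eqref{EX} is the same for all $b\in\cB_J$. The next lemma shows how much of $N$ is seen by the traces in \eqref{EX}.

\begin{Lemma}\label{lem:deform}
Let $s_0\in\mathbb C$ and $m\ge1$. Let $R(s)$ be a $2\times2$ matrix, holomorphic near $s_0$, with $R(s_0)\neq0$ and
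\begin{align}
\tr\big(T_b(s)R(s)\big)=O\big((s-s_0)^m\big)\qquad\text{for all } b\in\cB_J. \label{hyp}
\end{align}
Then $s_0=0$ and $m=1$. If in addition $\det R(0)=0$, then
\begin{align*}
K=0\qquad\text{and}\qquad R(0)\begin{pmatrix}-\cH(\eta_2)\\1\end{pmatrix}=0 .
\end{align*}
\end{Lemma}
\begin{proof}
We calculate in the finite-dimensional algebra $\mathcal A=\mathbb C[s]/(s-s_0)^m$. The quantities $\cH$, $w$ and $L$ refer to an arbitrary $b\in\cB_J$. The matrix
\begin{align*}
M(\eta)=T_b(\eta,\eta_1)\,R\,T_b(\eta_2,\eta)
\end{align*}
satisfies $M'=[L,M]$, and it is traceless by \eqref{hyp}. Writing
$M=\left(\begin{smallmatrix}x&-Q\\P&-x\end{smallmatrix}\right)$ we obtain
\begin{align}
Q'=2wx,\qquad P'=2\Big(1-\frac{c^2s}{w}\Big)x,\qquad x'=wP+\Big(1-\frac{c^2s}{w}\Big)Q. \label{Meq}
\end{align}

Replace $b$ by $be^{th}$ with $h\in C_c^\infty(J)$, and let $\delta$ denote the derivative with respect to $t$ at $t=0$. By \eqref{w}, $\delta\cH=h'$ and $\delta w=2\cH h'-h''$. Duhamel's formula and \eqref{hyp} give
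\begin{align*}
0=\delta\tr(T_bR)=\int_J\tr(\delta L\,M)\,d\eta=\int_J(2\cH h'-h'')\,S\,d\eta,\qquad S=P-\frac{c^2s}{w^2}Q .
\end{align*}
As $h$ is arbitrary,
\begin{align}
(S'+2\cH S)'=0\quad\text{on $J$, for every } b\in\cB_J. \label{first}
\end{align}

Eliminate the derivatives of $x,P,Q$ from \eqref{first} by \eqref{Meq}, and eliminate $\cH'$ by \eqref{w}. The second derivative of $w$ then occurs only in the term $-sQ\,(c^2/w^2)''$, so that
\begin{align}
\frac{2c^2w''}{w^3}\,sQ+\Gamma=0 . \label{top}
\end{align}
Here $\Gamma$ is linear in $x,P,Q$, with coefficients which are polynomials in $s$, $c$, $c'$, $c''$, $\cH$, $w^{\pm1}$ and $w'$. Since \eqref{top} holds on all of $\cB_J$, we may apply $\delta$ once more, at a fixed time $\eta_*\in J$. The variations of $\cH$, $w$ and $w'$ are bounded by a constant times $\|h\|_{C^3}$. By Duhamel's formula the same is true of $\delta M$. On the other hand $\delta w''=-h''''+(2\cH h')''$. In any norm on $\mathcal A$ we therefore have
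\begin{align*}
\|sQ(\eta_*)\|\,|h''''(\eta_*)|\le C\|h\|_{C^3}
\end{align*}
with $C$ independent of $h$. Take $h(\eta)=j^{-3}h_0(j(\eta-\eta_*))$, where $h_0\in C_c^\infty(\mathbb R)$ and $h_0''''(0)=1$, and let $j\to\infty$. This shows that $sQ(\eta_*)=0$ in $\mathcal A$ for every $\eta_*\in J$.

If $Q$ vanished at $s=s_0$ throughout $J$, then so would $x$ and $P$, by \eqref{Meq}. This is impossible because $R(s_0)\ne0$. Thus some $Q(\eta_*)$ is invertible in $\mathcal A$, and $s=0$ in $\mathcal A$. This means $s_0=0$ and $m=1$.

Now put $s=0$ and assume $\det R(0)=0$, so that $x^2=PQ$. At one time choose a non-zero vector $(y_1,y_2)\in\mathbb C^2$ with $Q=y_1^2$, $P=y_2^2$ and $x=y_1y_2$. Extend it by $y_1'=wy_2$ and $y_2'=y_1$. The three products solve \eqref{Meq}, so these identities hold on all of $[\eta_1,\eta_2]$. Equation \eqref{first} becomes
\begin{align*}
0=(y_1y_2+\cH y_2^2)'=(y_1+\cH y_2)^2+Ky_2^2 .
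\end{align*}
Hence $y_2$ has no zeros, and by continuity $y_1/y_2=\kappa-\cH$ with a constant $\kappa$ satisfying $\kappa^2=-K$. Substitution into $(y_1/y_2)'=w-(y_1/y_2)^2$ gives $\kappa\cH=\kappa^2$. If $K\ne0$, then $\cH=\kappa$ and $w=\kappa^2+K=0$, a contradiction. So $K=0$, and $M(\eta)$ annihilates $(y_1,y_2)^{\mathsf T}=y_2(-\cH,1)^{\mathsf T}$. The last claim follows from $M(\eta_2)=T_bR$.
\end{proof}

The exceptional solution $(q,p)\propto(-\cH,1)/a$ at $s=0$ is the decaying adiabatic mode of a flat universe \cite{Wei}. It is the solution on which $u$ vanishes.

\section{Preferred Dynamic Variables}\label{sec:pref}

Causality will be used through analyticity in the wave number. Let $\cE_\tau$ be the space of even entire functions $F(k)$ of exponential type at most $\tau$, which means $|F(k)|\le C_{\tau'}e^{\tau'|k|}$ for every $\tau'>\tau$. Being even, these are entire functions of $s$.

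We use two classical results on an entire function $F$ of exponential type at most $\tau$. Cartwright's theorem states that $\sup_{\mathbb R}|F|\le C(\tau)\sup_{\mathbb Z}|F|$ if $\tau<\pi$ \cite{Car}, \cite[ch.~10]{Boa}. Bernstein's inequality states that $\sup_{\mathbb R}|dF/dk|\le\tau\sup_{\mathbb R}|F|$ if $F$ is bounded on $\mathbb R$ \cite[ch.~11]{Boa}.

\begin{Lemma}\label{lem:entire}$ $
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $0<\tau=\eta_2-\eta_1\le1$. The entries of $T_a(\eta_2,\eta_1;\cdot)$ lie in $\cE_\tau$. If $X$ is causal, then $E_X(\eta_2,\eta_1;\cdot)$ extends to an element of $\cE_\tau$.
\item An element of $\cE_1$ which vanishes on $\Sigma$ is zero.
\item If $F,D\in\cE_\tau$, $D\not\equiv0$ and $F/D$ is entire, then $F/D\in\cE_{12\tau}$.
\item Let $F_n\in\cE_{\tau_n}$ with $\tau_n\to0$, and let $|F_n(k)|\le Ck^d$ for all $n$ and all integers $k\ge3$. If $F_n$ converges pointwise on $\Sigma$, then the limit is a polynomial in $s$.
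\end{enumerate}
\end{Lemma}
\begin{proof}
(a) The function $y=q/\sqrt w$ solves \eqref{veq}, and $(q,p)$ is related to $(y,y')$ by an invertible matrix independent of $k$. Since $c\le1$, the first order system for $\big((1+|k|)y,\,y'\big)$ has a matrix of norm at most $|k|+C$. Gronwall's inequality gives $\|T_a\|\le C(1+|k|)e^{\tau|k|}$.

The multiplier of an invariant kernel is its pairing with the spherical function $\sin(kr)/(k\sigma(r))$, where $\sigma(r)=r,\ \sinh r,\ \sin r$ for $K=0,-1,1$. This function is even and entire in $k$. On a ball of radius $\tau'\le2$, each of its spatial derivatives is bounded by a polynomial in $|k|$ times $e^{\tau'|k|}$. A compactly supported distribution has finite order, and the second claim follows.

(b) The function vanishes at $\pm3,\pm4,\dots$. By Jensen's formula a non-zero entire function with these zeros has type at least $2$.

(c) By the first fundamental theorem, the Nevanlinna characteristic of $F/D$ obeys $\mathcal T(r)\le(2\tau+o(1))r$. The logarithm of the maximum modulus of an entire function on $|k|=r$ is at most $3\mathcal T(2r)$ \cite[ch.~1]{Hay}.

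(d) We may take $d$ to be a positive integer. Let $\Lambda_n$ be the polynomial of degree less than $d$ which agrees with $F_n$ at $k=6,12,\dots,6d$, and put
\begin{align*}
G_n(k)=\frac{F_n(k)-\Lambda_n(k)}{(k-6)(k-12)\cdots(k-6d)} .
\end{align*}
The polynomials $\Lambda_n$ converge, and $G_n$ is entire of type at most $\tau_n$. Since $F_n$ is even, the $G_n$ are bounded on $3+6\mathbb Z$ uniformly in $n$. Once $6\tau_n\le1$, Cartwright's theorem bounds them uniformly on $\mathbb R$. By Bernstein's inequality their derivatives tend to zero uniformly on $\mathbb R$. As $G_n(3)$ converges, $G_n$ converges pointwise on $\mathbb R$ to a constant. Hence $F_n$ converges on $\mathbb R$ to a polynomial in $k$, which is even.
\end{proof}

We can now determine the causal fields. No normalization and no field equation is imposed.

\begin{Theorem}\label{thm:causal}
Let $X$ be a causal local prescription on an admissible set $\cB$. On every background in $\cB$, every time has a neighborhood $U$ on which
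\begin{align}
X=f(k)\,\big(\mu\,Y+\nu\,Y'\big). \label{form}
\end{align}
Here $\mu$ and $\nu$ are polynomial symbols, $f$ is a continuous real function whose square is a polynomial in $s$, and either $Y=v$, or $K=0$ and $Y=u$. Conversely, every field of this form is causal on $U$.
\end{Theorem}
\begin{proof}
For the converse, note that $E_X$ is obtained from $E_Y$ by time derivatives and multiplication by polynomials in $s$. These operations preserve the support in the light cone.

For the direct statement fix $a\in\cB$. Let $U$ be an open interval of length at most $1/100$ with closure in $I$.

\emph{Step 1: analytic continuation.} Let $\eta_1<\eta_2$ lie in $U$, put $\tau=\eta_2-\eta_1$, and let $N$ be the matrix in \eqref{EX}. By locality, causality and lemma \ref{lem:entire}(a), there is for every $b\in\cB_J$ a function $E_b\in\cE_\tau$ with
\begin{align}
\tr(T_bN)=E_b\qquad\text{on }\Sigma. \label{linear}
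\end{align}
For every complex $s_0\ne0$ the matrices $T_b(s_0)$ span all $2\times2$ matrices. Otherwise a constant $R\ne0$ would satisfy \eqref{hyp} with $m=1$, contrary to lemma \ref{lem:deform}.

Choose four backgrounds in $\cB_J$ whose matrices are independent at $s=1$. Cramer's rule applied to the four equations \eqref{linear} gives $DN=F$ on $\Sigma$, where the function $D\not\equiv0$ and the entries of the matrix $F$ lie in $\cE_{4\tau}$. The functions $\tr(T_bF)-DE_b$ vanish on $\Sigma$ for all $b\in\cB_J$. So does $\det F$, because $N$ has rank at most one. By lemma \ref{lem:entire}(b) they all vanish identically. The meromorphic matrix $\widehat N=F/D$ therefore satisfies
\begin{align*}
\tr(T_b\widehat N)=E_b\quad\text{for all }b\in\cB_J,\qquad\det\widehat N=0 .
\end{align*}
If $\widehat N$ has a pole of order $m$ at $s_0$, then lemma \ref{lem:deform} applies to $R=(s-s_0)^m\widehat N$, since every $E_b$ is entire. Thus $s\widehat N$ is entire, and its value $R_0$ at $s=0$ has the following property:
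\begin{align}
R_0\ne0\quad\Longrightarrow\quad K=0\ \text{ and }\ R_0\begin{pmatrix}-\cH(\eta_2)\\1\end{pmatrix}=0. \label{residue}
\end{align}
The spanning property shows that $\widehat N=N$ at every point of $\Sigma$, including the zeros of $D$. The entries of $sN$ are, up to sign, the products $\ell_i(\eta_1,\cdot)\,\ell_j(\eta_2,\cdot)$. By lemma \ref{lem:entire}(c) these products extend to elements of $\cE_{48\tau}$.

\emph{Step 2: the products are polynomials.} Let $\eta_2$ decrease to $\eta_1$. The products converge pointwise on $\Sigma$, and they obey a uniform polynomial bound by definition \ref{def:field}. By lemma \ref{lem:entire}(d), each $\ell_i(\eta,\cdot)\,\ell_j(\eta,\cdot)$ with $\eta\in U$ is a polynomial in $s$.

For $\eta_1<\eta_2$ it follows that the square of $\ell_i(\eta_1,\cdot)\,\ell_j(\eta_2,\cdot)$ agrees with a polynomial on $\Sigma$. Since $96\tau\le1$, lemma \ref{lem:entire}(b) extends this identity to all $s$. An entire function whose square is a polynomial is a polynomial, by Liouville's theorem.

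\emph{Step 3: factorization.} Let $\mathcal F$ be the set of all functions $\ell_i(\eta,\cdot)$ with $\eta\in U$. For $x,y\in\mathcal F$ let $[xy]\in\mathbb R[s]$ be the polynomial which agrees with $xy$ on $\Sigma$. If $X=0$ on $U$ there is nothing to prove. Otherwise choose $x_0\not\equiv0$ in $\mathcal F$ and write $[x_0x_0]=\Pi r_0^2$ with real polynomials $\Pi$ and $r_0$, where $\Pi$ is square-free. The identity $[xx_0]^2=[xx]\,\Pi r_0^2$ shows that $[xx_0]=\Pi r_0r_x$ for a polynomial $r_x$. From $[xy][x_0x_0]=[xx_0][yx_0]$ we then obtain
\begin{align*}
[xy]=\Pi\,r_xr_y\qquad\text{for all }x,y\in\mathcal F.
\end{align*}
Divide the $r_x$ by their greatest common divisor and absorb its square into $\Pi$. After this the $r_x$ have no common zero.

For $k\in\Sigma$ choose $x$ with $r_x(s)\ne0$ and put $f(k)=x(k)/r_x(s)$. Then $f^2=\Pi$, and $yf=\Pi r_y$ for every $y\in\mathcal F$. These give $(y-fr_y)^2=0$. In particular $f$ is independent of the choice of $x$, and it is continuous. We have shown that
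\begin{align}
\ell(\eta,k)=f(k)\,\hat\ell(\eta,s),\qquad \hat\ell=(\hat\alpha,\hat\beta),\qquad f^2=\Pi, \label{factor}
\end{align}
with $\hat\alpha$ and $\hat\beta$ polynomial in $s$. Their degrees are bounded on $U$ by the growth condition. Interpolation at finitely many points with $f(k)\ne0$ shows that their coefficients are smooth in $\eta$. So they are polynomial symbols.

\emph{Step 4: the point $s=0$.} If $\Pi(0)=0$, then $f/\sqrt s$ has a polynomial square. Since $\sqrt s\,q=\sqrt w\,v$ and $\sqrt s\,p=(\sqrt w\,v)'/w$, the field has the form \eqref{form} with $Y=v$.

Suppose that $\Pi(0)\ne0$. The set $U_0=\{\eta\in U:\hat\ell(\eta,0)\ne0\}$ is open, and it is non-empty because the $r_x$ have no common zero. For any $\eta_2\in U_0$ choose an earlier time $\eta_1\in U_0$. Then $R_0=\Pi(0)\,\Omega\,\hat\ell(\eta_1,0)^{\mathsf T}\hat\ell(\eta_2,0)$ is non-zero, and \eqref{residue} gives
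\begin{align}
K=0,\qquad\hat\beta(\eta,0)=\cH(\eta)\,\hat\alpha(\eta,0) \label{flat}
\end{align}
for $\eta\in U_0$. On $U\setminus U_0$ the second identity is trivial. Hence $\hat\alpha q+\hat\beta p$ is a combination, with polynomial symbols as coefficients, of $\xi=p+q/\cH$, $sq$ and $sp$. Now $\xi$ is a multiple of $u$, the first equation in \eqref{xi} expresses $sq$ through $u$ and $u'$, and $sp=s\xi-sq/\cH$. This gives \eqref{form} with $Y=u$.
\end{proof}

Adding the canonical commutation relations leaves only two fields.

\begin{Theorem}\label{thm:unique}
Let $X$ be a canonical and causal local prescription on an admissible set $\cB$. On every background in $\cB$, and on the whole interval $I$,
\begin{align*}
X&=\pm u\quad\text{or}\quad X=\pm v &&\text{if }K=0,\\
X&=\pm v&&\text{if }K=-1,\\
X&=\varsigma(k)\,v\quad\text{with }\varsigma(k)\in\{1,-1\}&&\text{if }K=1.
\end{align*}
The choice of field and signs is the same on any two backgrounds which agree on an open interval. Conversely, each of these formulas defines a canonical and causal local prescription.
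\end{Theorem}
\begin{proof}
The converse was shown in section \ref{sec:symp}. For the direct statement we use \eqref{factor} on an interval $U$. By lemma \ref{lem:wronski},
\begin{align*}
\Pi(s)\,W(\hat\alpha,\hat\beta)=s
\end{align*}
on $\Sigma$, and hence as an identity of polynomials. Since $\Pi=f^2$ on $\Sigma$, it is either a positive constant or a positive multiple of $s$.

In the first case $X$ is a sign $\varsigma(k)$ times a canonical differential field. By theorem \ref{thm:fixed} we may take this field to be $u_g$. As $\Pi(0)\ne0$, equation \eqref{flat} gives $K=0$ and $g=1/\cH$. So $X=\varsigma(k)u$.

In the second case $W(\hat\alpha,\hat\beta)$ has degree zero, and $\beta=0$ by lemma \ref{lem:wronski}. The canonical relation then reads $w\alpha^2=s$. So $X=\varsigma(k)v$.

The fields $u$ and $v$ are linearly independent at every time. The alternative and the signs therefore agree on overlapping intervals $U$, and are the same throughout $I$. For $K\le0$ the continuous function $\varsigma$ is constant, because $\Sigma$ is connected. The statement about two backgrounds follows from definition \ref{def:local}.
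\end{proof}

A canonical field which obeys a Klein-Gordon equation with speed at most one is causal, so the theorem also holds with this requirement in place of causality. If one asks only that $D X'$ be conjugate to $X$, where $D(\eta)>0$ is locally determined by the background, the theorem applies to $\sqrt D\,X$. This relaxation, suggested in \cite{Elt}, thus adds only the factor $D^{-1/2}$.

Neither locality nor causality can be omitted. For locality this is shown by the counterexample in section \ref{sec:symp}. For causality take $K=0$, $c=1$ and the admissible set of backgrounds with $z'>0$. Equation \eqref{Wg} with $g=1/\cH+k/w$, together with $z'/z=w/\cH+w'/(2w)$, gives $\{u+v,u'+v'\}=2+2z'/(kz)$. Hence
\begin{align*}
\Big(2+\frac{2z'}{kz}\Big)^{-1/2}(u+v)
\end{align*}
is a canonical local prescription which is not on the list.

The fields $u$ and $v$ are distinguished by their relation to $\Psi$ and $\chi$. One has $\{X,sp\}=\alpha$ and $\{X,sq\}=-\beta$, and the invariant kernels supported at coinciding points are the polynomials in the Laplacian. So, locally in time, a field is differential exactly if it commutes with $(\triangle+3K)\Psi$ and $(\triangle+3K)\chi$ at equal times and distinct points. This holds for $u$ and fails for $v$.

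\begin{Corollary}\label{cor:diff}
Let $\cB$ be admissible. If $K=0$, every canonical differential local prescription on $\cB$ equals $\pm u$ on each background. If $K\ne0$, there is no such prescription.
\end{Corollary}
\begin{proof}
By theorem \ref{thm:fixed} each of its fields is of the form $\pm u_g$ and hence causal. Theorem \ref{thm:unique} applies. The field $\varsigma(k)v$ is not differential, since $s$ is not the square of a polynomial.
\end{proof}

In particular, for $K\ne0$ the free parameter in the variable of \cite{LSA} cannot be fixed by any rule which is local in time. No expression in $\eta$, $a$ and the derivatives of $a$ solves the Riccati equation on all backgrounds of an admissible set.

Finally, the non-locality of $\Psi$ and $\chi$ found in \cite{Elt} extends to all their locally defined combinations other than $u$.

\begin{Corollary}
Let $X=A\Psi+B\chi$ be a local prescription on an admissible set, with $A$ and $B$ independent of $k$. If $K=0$, it is causal exactly if it is a time-dependent multiple of $u$. If $K\ne0$, it is causal only if it vanishes.
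\end{Corollary}
\begin{proof}
Multiples of $u$ are causal. Conversely, let $X$ be causal and $\ell(\eta_2)\ne0$. For $\eta_1$ slightly smaller than $\eta_2$, the matrix $sN$ is non-zero and independent of $k$, so it equals $R_0$ by lemma \ref{lem:entire}(b). Then \eqref{residue} gives $K=0$ and $\beta(\eta_2)=\cH(\eta_2)\alpha(\eta_2)$.
\end{proof}

\section{Conclusion}

Canonical commutation relations and a Klein-Gordon equation do not determine the variable to be quantized on a given inflationary background. They leave a one-parameter family even among the simplest combinations of the metric and field perturbations. If the variable is required to depend locally on the background, spacelike commutativity alone confines it to the list of theorem \ref{thm:causal}. The canonical members of this list are the Mukhanov-Sasaki variable and the rescaled Bardeen potential $v$, and only the former is built from finitely many derivatives of $\Psi$ and $\chi$. Its existence rests on the decaying adiabatic mode of a flat universe, and it has no locally defined counterpart in an open or closed one. The results concern a single scalar field at linear order. The corresponding classification for several fields or for higher orders is not addressed here.

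\end{document}
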